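\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cl}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A greedy proof of the median-type tiling theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Piguet and Saumell [A median-type condition for graph tiling, European J. Combin. {\bf 77} (2019), 90--101] showed that Koml\'os's tiling theorem survives when only a suitable proportion of the vertices have large degree. We give a short, self-contained proof that removes the tiles one at a time. It uses neither regularity nor linear programming, and it gives a polynomial saving in the error term.
\end{abstract}

\section{Introduction and Results}\label{sec:intro}

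The theorems of Tur\'an and of Erd\H os and Stone tell us how dense a graph must be to contain one copy of a fixed graph~$H$. Tiling problems ask the same about many copies, no two of which share a vertex.

\begin{definition}[Tiling]
An \emph{$H$-tiling} in a graph~$G$ is a family of pairwise vertex-disjoint copies of~$H$ in~$G$. Its \emph{size} is the number of copies.
\end{definition}

Throughout, $H$ is a graph on $h$ vertices with a fixed proper colouring by $r\ge2$ colours, whose classes have sizes $\ell_1\ge\dots\ge\ell_r>0$.

When $H$ is a clique, the minimum degree that forces a tiling of a given size is known from the Hajnal--Szemer\'edi theorem~\cite{HS}, for which DeBiasio~\cite{DeB} recently gave a short proof. For general~$H$ and $x\in(0,1/h)$, Koml\'os~\cite{Kom} proved that minimum degree $(r-2+x\ell_r)\frac{n}{r-1}$ forces an $H$-tiling of size $(x-o(1))n$ in an $n$-vertex graph. Hladk\'y, Hu and Piguet~\cite{HHP} reproved this with graphons, and Hyde, Liu and Treglown~\cite{HLT} extended it to degree sequences. The following extension imposes no condition at all on some of the vertices.

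\begin{theorem}[Piguet and Saumell~\cite{PS}]\label{thm:PS}
Given $x\in(0,1/h)$ and $\eta>0$, there is an $n_0$ with the following property. If a graph on $n\ge n_0$ vertices has at least $(1+\eta)(r-2+xh)\frac{n}{r-1}$ vertices of degree at least $(1+\eta)(r-2+x\ell_r)\frac{n}{r-1}$, then it has an $H$-tiling of size at least~$xn$.
\end{theorem}

A construction in~\cite{PS} shows that this is asymptotically best possible when the colouring minimises~$\ell_r$. The proof in~\cite{PS} passes to a cluster graph by the regularity lemma, bounds its fractional cover number by a long calculation, applies LP-duality, and returns to the original graph by the slicing and embedding lemmas. Our purpose is to give a direct proof. It yields the following stronger statement, in which
\[
\gamma:=\frac{1}{2r\ell_1\cdots\ell_r}\le\frac14\,.
\]

\begin{theorem}\label{thm:main}
Let $m>0$ be a real number. If an $n$-vertex graph has at least $\frac{(r-2)n+hm}{r-1}$ vertices of degree at least $\frac{(r-2)n+\ell_rm}{r-1}$, then it has an $H$-tiling of size at least $m-6hn^{1-\gamma}$.
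\end{theorem}

To obtain Theorem~\ref{thm:PS}, take $m=(1+\eta)xn$ and $n_0=\lceil(6h/(\eta x))^{1/\gamma}\rceil$. The hypothesis of Theorem~\ref{thm:PS} implies that of Theorem~\ref{thm:main}, and $6hn^{1-\gamma}\le\eta xn$ for $n\ge n_0$.

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prelim}--\ref{sec:light} and assumes nothing beyond the inequalities of Jensen and Bernoulli. It draws on three known ideas. Building a clique from light vertices in successive common neighbourhoods is how fractional covers are bounded in~\cite{HHP,PS}. The form we use, which compares the clique with blocks of vertices sorted by weight, is modelled on an argument of Keevash and Mycroft~\cite[Lemma~3.6]{KM}. The passage from many cliques to one copy of~$H$ is a lemma of Erd\H os~\cite{Erd}, whose standard proof we include. Finally, guiding a greedy choice by a potential function goes back to Raghavan~\cite{Rag}, and Young~\cite{You} used it to bypass the linear program in packing problems. Our contribution is to apply such a potential to the common neighbourhoods themselves, so that the tiling is built directly in the host graph.

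Regularity-free approaches to tilings have appeared before. Lang~\cite{Lang} covers the host by blow-ups of sampled subgraphs and applies fractional tilings to these. Wang and Wei~\cite{WW} handle balanced tiles under a minimum degree condition by repeatedly augmenting a tiling while shrinking its tiles. In the proof below there are no auxiliary tilings, and a copy of~$H$, once chosen, is never changed.

\section{Notation and Preliminaries}\label{sec:prelim}

Let $G$ be a graph on an $n$-element vertex set~$V$, and let $N(v)$ denote the neighbourhood of a vertex~$v$. For a weight function~$c$ we write $c(X):=\sum_{v\in X}c(v)$. Set
\[
p:=hn^{1-2\gamma}\ge1\qquad\text{and}\qquad a_i:=\ell_i+\dots+\ell_r\quad(1\le i\le r)\,.
\]

\subsection{Boxes in dense sets of tuples}

\begin{lem}[Erd\H os~\cite{Erd}]\label{lem:box}
Every set $E\subseteq V^r$ with $|E|\ge p^r$ contains a product $A_1\times\dots\times A_r$ of pairwise disjoint sets with $|A_i|=\ell_i$ for all~$i$.
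\end{lem}

\begin{proof}
Given positive integers $s_1,\dots,s_r$, form each set $A_i$ by drawing $s_i$ times from~$V$, all draws being uniform and independent. Let $P(s_1,\dots,s_r)$ be the probability that $A_1\times\dots\times A_r\subseteq E$. Fix~$i$. Given the sets $A_j$ with $j\ne i$, let $Y$ be the proportion of $v\in V$ for which this inclusion holds with $\{v\}$ in place of~$A_i$. By Jensen's inequality,
\[
P(\dots,s_i,\dots)=\mathbb E[Y^{s_i}]\ge\mathbb E[Y]^{s_i}=P(\dots,1,\dots)^{s_i}\,.
\]
Using this once in each coordinate, we get
\[
P(\ell_1,\dots,\ell_r)\ge\left(\frac{|E|}{n^r}\right)^{\ell_1\cdots\ell_r}\ge\left(\frac pn\right)^{1/(2\gamma)}=\frac{h^{1/(2\gamma)}}{n}\ge\frac{h^2}{n}\,.
\]
The probability that two of the $h$ draws coincide is at most $\binom h2/n<h^2/n$. So some outcome consists of $h$ distinct vertices and satisfies the inclusion.
\end{proof}

\subsection{Candidate sets and light copies of $H$}

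Fix a set $L\subseteq V$, which will later be the set of vertices of large degree. We shall build cliques $v_1,\dots,v_r$ whose first $r-1$ vertices lie in~$L$. The next definition records the options for~$v_i$.

\begin{definition}[Candidate sets]
For $1\le i\le r$ and $(v_1,\dots,v_{i-1})\in L^{i-1}$, put
\[
C(v_1,\dots,v_{i-1}):=
\begin{cases}
L\cap N(v_1)\cap\dots\cap N(v_{i-1})&\text{if }i<r,\\
N(v_1)\cap\dots\cap N(v_{r-1})&\text{if }i=r.
\end{cases}
\]
We call such a set $C$ a \emph{candidate set of level~$i$} and write $a(C):=a_i$. Let $\mathcal C$ be the list of candidate sets of all levels, with one entry for each sequence $(v_1,\dots,v_{i-1})$.
\end{definition}

The candidate set of level~$1$ is $L$ itself. For $n\ge2$ we have $|\mathcal C|\le1+n+\dots+n^{r-1}\le n^r$.

If a set $U$ is tiled by $k$ copies of~$H$, then under any weighting one of them carries at most a $1/k$ share of the total weight. The following proposition, proved in Section~\ref{sec:light}, reaches the same conclusion from the sizes of the candidate sets alone.

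\begin{prop}\label{prop:light}
Let $U\subseteq V$ and let $k$ be a positive integer such that $|C\cap U|\ge a(C)k+p$ for all $C\in\mathcal C$. Then for every $c:U\to[0,\infty)$ there is a copy of $H$ in $G[U]$ whose vertex set $K$ satisfies $c(K)\le c(U)/k$.
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline. The hypothesis gives $|C|\ge a(C)m$ for every candidate set~$C$. As we delete copies of~$H$, we follow a smooth version of the least ratio $|C\cap U|/a(C)$, where $U$ is the set of uncovered vertices. Vertices of candidate sets that are running short are given large weight, and Proposition~\ref{prop:light} supplies a light copy to delete. This lowers the smoothed ratio by at most about~$1$, so the process lasts for about $m$ steps.

Let $G$ satisfy the hypothesis of the theorem, and let $L$ be the set of its vertices of degree at least $\frac{(r-2)n+\ell_rm}{r-1}$. Then
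\begin{equation}\label{eq:hyp}
|V\setminus L|\le\frac{n-hm}{r-1}\qquad\text{and}\qquad|V\setminus N(v)|\le\frac{n-\ell_rm}{r-1}\quad\text{for all }v\in L\,.
\end{equation}
In particular, $hm\le n$. Put $\varepsilon:=2hn^{-\gamma}$, so that our goal is a tiling of size at least $m-3\varepsilon n$. This is trivial if $\varepsilon\ge1$, so assume that $\varepsilon<1$, and hence that $n\ge2$. We shall use the relations
\begin{equation}\label{eq:par}
\varepsilon^2n=4hp\qquad\text{and}\qquad\varepsilon p=2h^2n^{1-3\gamma}\ge4rn^{1/4}\ge r\ln n\,.
\end{equation}

\begin{cl}\label{cl:size}
Every $C\in\mathcal C$ satisfies $|C|\ge a(C)m$.
\end{cl}

\begin{proof}
If $C$ has level~$r$, then \eqref{eq:hyp} gives $|V\setminus C|\le n-\ell_rm$, as required. If $C$ has level $i<r$, then \eqref{eq:hyp} gives
\begin{align*}
|V\setminus C|&\le\frac{n-hm}{r-1}+(i-1)\frac{n-\ell_rm}{r-1}
=\frac{i}{r-1}(n-hm)+\frac{i-1}{r-1}(\ell_1+\dots+\ell_{r-1})m\\
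&\le(n-hm)+(\ell_1+\dots+\ell_{i-1})m=n-a_im\,.
\end{align*}
The second inequality holds because $i\le r-1$, $hm\le n$ and $\ell_1\ge\dots\ge\ell_{r-1}$.
\end{proof}

For a set $U\subseteq V$ that meets every candidate set, define
\[
\Phi(U):=\sum_{C\in\mathcal C}\left(\frac{a(C)}{|C\cap U|}\right)^p\qquad\text{and}\qquad\mu(U):=\Phi(U)^{-1/p}\,.
\]
For all other $U$, set $\mu(U):=0$. No term of $\Phi(U)$ exceeds the whole sum, so
\begin{equation}\label{eq:min}
|C\cap U|\ge a(C)\mu(U)\qquad\text{for all }C\in\mathcal C\,.
\end{equation}
Claim~\ref{cl:size} gives $\Phi(V)\le n^rm^{-p}$. Therefore, by~\eqref{eq:par},
\begin{equation}\label{eq:start}
\mu(V)\ge m\,e^{-(r\ln n)/p}\ge(1-\varepsilon)m\,.
\end{equation}

\begin{cl}\label{cl:step}
If $\mu(U)\ge\varepsilon n$, then there is a copy of $H$ in $G[U]$ whose vertex set $K$ satisfies
\[
\mu(U\setminus K)\ge\mu(U)-\frac1{1-\varepsilon}\,.
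\]
\end{cl}

\begin{proof}
Write $M:=\mu(U)$ and $k:=\lfloor M-p\rfloor$. By~\eqref{eq:par} we have $hp\le\varepsilon M/4$, and so
\[
k\ge M-2p\ge(1-\varepsilon/2)M>0\,.
\]
By~\eqref{eq:min}, every $C\in\mathcal C$ satisfies $|C\cap U|\ge a(C)(k+p)$. Hence Proposition~\ref{prop:light} applies to $U$ and~$k$.

Let $\phi_C$ be the term of $\Phi(U)$ belonging to~$C$. Spread it evenly over $C\cap U$; that is, give each $u\in U$ the weight
\[
c(u):=\sum_{C\in\mathcal C:\;u\in C}\frac{\phi_C}{|C\cap U|}\,.
\]
Then $c(U)=\Phi(U)$. Let $K$ be given by Proposition~\ref{prop:light}, and let $z_C:=|C\cap K|/|C\cap U|$ be the proportion of $C\cap U$ that it covers. We have
\begin{equation}\label{eq:lin}
\sum_{C\in\mathcal C}\phi_Cz_C=c(K)\le\frac{\Phi(U)}{k}\,.
\end{equation}
Moreover, $pz_C\le ph/M\le\varepsilon/2$ by~\eqref{eq:min}. Thus $z_C<1$, and Bernoulli's inequality gives
\[
(1-z_C)^{-p}\le\frac{1}{1-pz_C}\le1+\frac{pz_C}{1-\varepsilon/2}\,.
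\]
Put $y:=\frac{1}{(1-\varepsilon)M}$ and note that $(1-\varepsilon/2)k\ge(1-\varepsilon/2)^2M\ge1/y$. It follows that
\[
\Phi(U\setminus K)=\sum_{C\in\mathcal C}\phi_C(1-z_C)^{-p}
\overset{\eqref{eq:lin}}{\le}\Phi(U)\left(1+\frac{p}{(1-\varepsilon/2)k}\right)
\le\Phi(U)(1+py)\le\Phi(U)(1+y)^p\,.
\]
Raising this to the power $-1/p$, we obtain $\mu(U\setminus K)\ge M/(1+y)\ge M-My=M-\frac1{1-\varepsilon}$.
\end{proof}

Start with $U=V$. As long as $\mu(U)\ge\varepsilon n$, remove from $U$ the copy of $H$ given by Claim~\ref{cl:step}. The removed copies form an $H$-tiling, of size $t$ say. When the process stops, Claim~\ref{cl:step} and~\eqref{eq:start} give
\[
\varepsilon n>\mu(U)\ge(1-\varepsilon)m-\frac{t}{1-\varepsilon}\,.
\]
Hence $t\ge(1-\varepsilon)^2m-\varepsilon n\ge m-3\varepsilon n$, which proves the theorem.\qed

\section{Proof of Proposition~\ref{prop:light}}\label{sec:light}

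Since $L$ is the candidate set of level~$1$, we have $|U|\ge a_1k=hk$. List the vertices of $U$ from heaviest to lightest, breaking ties arbitrarily. Split the first $hk$ of them into consecutive blocks $B_r,B_{r-1},\dots,B_1$, in this order, with $|B_i|=\ell_ik$. Let $U_i:=U\setminus(B_r\cup\dots\cup B_i)$. Then $|U\setminus U_i|=a_ik$. No vertex of $U_i$ is heavier than any vertex of~$B_i$, so
\begin{equation}\label{eq:block}
c(v)\le\frac{c(B_i)}{\ell_ik}\qquad\text{for all }v\in U_i\,.
\end{equation}

For $i=1,\dots,r$ in turn, choose a vertex $v_i\in C(v_1,\dots,v_{i-1})\cap U_i$. For $i<r$ this vertex lies in~$L$, so the next candidate set is defined. By hypothesis, each step offers at least $(a_ik+p)-a_ik=p$ choices. Thus the set $E\subseteq U_1\times\dots\times U_r$ of all possible outcomes $(v_1,\dots,v_r)$ has at least $p^r$ elements, and each of them spans a clique in~$G$.

By Lemma~\ref{lem:box}, $E$ contains a product $A_1\times\dots\times A_r$ of disjoint sets with $|A_i|=\ell_i$. Then $A_i\subseteq U_i$, and any two vertices from different sets $A_i$ are adjacent. So $K:=A_1\cup\dots\cup A_r$ is the vertex set of a copy of $H$ in $G[U]$, and~\eqref{eq:block} gives
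\[
c(K)=\sum_{i=1}^rc(A_i)\le\sum_{i=1}^r\frac{c(B_i)}{k}\le\frac{c(U)}{k}\,.
\]
This proves the proposition.\qed

\section{Final remarks}

Koml\'os's theorem was not used above. It follows, with a polynomial error term, from the case $m=xn$ of Theorem~\ref{thm:main} in which every vertex meets the degree bound.

Piguet and Saumell~\cite{PS} showed that the slack in Theorem~\ref{thm:PS} cannot be dropped altogether, and asked how much of it is needed. Theorem~\ref{thm:main} with $m=xn+6hn^{1-\gamma}$ shows that both factors $1+\eta$ can be replaced by additive terms of size at most $6h^2n^{1-\gamma}$. For almost perfect tilings under a minimum degree condition, Shokoufandeh and Zhao~\cite{SZ} obtained an error depending only on~$H$. Our argument does not decide whether a constant error also suffices under the median-type condition.

\end{document}
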